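\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rk}[thm]{Remark}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ker}{Ker}
\newcommand{\R}{\mathbb R}
\newcommand{\Sch}{\mathscr S}
\newcommand{\dd}{\,\mathrm d}

\title[Sharp regularizing effects and subelliptic estimates]{Sharp regularizing effects and optimal subelliptic estimates for accretive quadratic differential operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give matching upper and lower bounds for the regularizing effects of evolution equations driven by accretive quadratic differential operators. They hold at all times, for any number of derivatives, and for symbols which are merely integrable in time. They rest on an exact formula for the selfadjoint factor in the polar decomposition of Alphonse and Bernier, in terms of a linear-quadratic control problem. For constant symbols, we compute the exact short-time asymptotics and the order of magnitude of the weighted resolvent norms. This yields a necessary and sufficient condition for subelliptic estimates and settles the question of the optimality of the known exponents.
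\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the Cauchy problem
\begin{equation}\label{pde}
\partial_tu+q_t^w(x,D_x)u=0,\qquad u(0,\cdot)=u_0\in L^2(\R^n),
\end{equation}
where $q_t^w$ is the Weyl quantization of a complex quadratic form $q_t$ on $\R^{2n}$. Our only assumptions are that $\re q_t\ge0$ and that the coefficients of $q_t$ belong to $L^1_{\rm loc}([0,+\infty))$. The solution is $U(t)u_0$, where $U(t)$ is a contraction (Lemma \ref{wp}). When $q_t=q$ is constant, $U(t)=e^{-tq^w}$.

For constant symbols, Alphonse and Bernier \cite{AB} factorized $e^{-tq^w}$ as $e^{-ta_t^w}$ times a unitary operator, and bounded the quadratic form $a_t$ from below for small $t$. They deduced the upper bounds on the derivatives of the semigroup and the subelliptic estimates which Hitrik, Pravda-Starov and Viola had conjectured in \cite{HPV1}. The subelliptic exponents were expected to be optimal, and non-autonomous equations were left for future work.

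We replace these one-sided estimates by equivalences. First, we identify the selfadjoint factor of $U(t)$ at every time through an optimal control problem, and we compare it from both sides with a Gramian. Second, we determine the size of all the derivatives of $U(t)$, with constants depending only on $n$, and we find their exact short-time asymptotics. Third, for constant symbols, we show that each weighted norm of the resolvent is comparable to the supremum of an explicit function on the phase space. It follows that the exponents of \cite{AB} are optimal for the family $(q^w-i\nu)_{\nu\in\R}$, but not in general for the single operator $q^w$. For the latter we characterize the admissible exponents.

\subsubsection*{Outline of the work} The results are stated and compared with the literature in Section \ref{results}. The polar decomposition is constructed in Section \ref{polar} and its selfadjoint factor is estimated in Section \ref{self}. Sections \ref{reg} and \ref{sub} treat the regularizing effects and the subelliptic estimates. The appendix collects the standard facts that we use and a few elementary lemmas.

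\subsubsection*{Convention} Linear forms are real-valued. A metaplectic operator is a unitary operator $\mathcal V$ such that $\mathcal V^{-1}f^w\mathcal V=(f\circ M)^w$ for all symbols $f$, where $M$ is a real symplectic matrix. Thus $M$ determines $\mathcal V$ up to a factor of modulus one.

\subsubsection*{Notations} We write $\|\cdot\|$ for the $L^2$ norm and for the operator norm, the latter being $+\infty$ for an unbounded operator. The relation $A\asymp B$ means $C^{-1}B\le A\le CB$. The symmetric bilinear form of a quadratic form $f$ is $f(\cdot,\cdot)$. If $f\ge0$ and $\ell$ is a linear form, we set
$$|\ell|_f=\sup\{|\ell(X)|:f(X)\le1\}.$$
This is finite if and only if $\ell$ vanishes on $\Ker f$.

\section{Formalism and main results}\label{results}

\subsection{Hamiltonian formalism, Gramian and singular space}
Let $Q_t$ be the matrix of $q_t$, and set
$$J=\begin{pmatrix}0&I_n\\-I_n&0\end{pmatrix},\quad F_t=JQ_t,\quad r_t=\re q_t,\quad R_t=\re Q_t,\quad H_t=2\im F_t.$$
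The Hamilton equation of $\im q_t$ is $\dot Z=H_tZ$. Its flow from time $t$ to time $s$ is a symplectic matrix $\Phi(s,t)$. We introduce the Gramian $\omega_t$, with matrix $\Omega_t$, and a number $\delta_t\ge0$:
\begin{equation}\label{gram}
\omega_t(X)=\int_0^tr_s(\Phi(s,t)X)\dd s,\qquad \delta_t=\Tr(J^T\Omega_tJ\Omega_t).
\end{equation}
The central object of the paper is the value function
\begin{equation}\label{value}
\gamma_t(X)=\inf\Big\{\int_0^t\big(r_s(Z(s))+|v(s)|^2\big)\dd s:\ \dot Z=H_sZ+2J\sqrt{R_s}\,v,\ Z(t)=X\Big\},
\end{equation}
where $v$ ranges over $L^2(0,t;\R^{2n})$. The choice $v=0$ shows that $0\le\gamma_t\le\omega_t$.

When the symbol is constant, we drop the index $t$ from $q,F,r,R,H$, and we put
$$V_{-1}=\R^{2n},\qquad V_k=\bigcap_{j=0}^k\Ker\big(\re F(\im F)^j\big)\cap\R^{2n}.$$
These spaces decrease strictly until they reach the singular space $S$ of Hitrik and Pravda-Starov \cite{HPS}. Let $k_0\ge0$ be the least integer with $V_{k_0}=S$. Then $S^\perp$ is the orthogonal sum of the spaces $E_k=V_{k-1}\cap V_k^\perp$, $0\le k\le k_0$, and we denote by $X^{(k)}$ the projection of $X$ on $E_k$. The index $k_Y$ of $Y\in S^\perp\setminus\{0\}$, introduced in \cite{HPV1}, is the largest $k$ with $Y^{(k)}\ne0$. Finally, we set
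\begin{gather*}
\kappa_t(X)=\sum_{k=0}^{k_0}t^{2k+1}r\big((\im F)^kX\big),\\
\omega^0(X)=\int_0^1\Big|\sum_{k=0}^{k_0}\frac{(-2s)^k}{k!}\sqrt R\,(\im F)^kX^{(k)}\Big|^2\dd s.
\end{gather*}

\subsection{Polar decomposition of the evolution operators}
Theorems 2.1 and 2.2 of \cite{AB} give $e^{-tq^w}=e^{-ta_t^w}\mathcal V_t$, with $\mathcal V_t$ metaplectic and $ta_t\ge c\kappa_t$ for small $t$. Giacchi, Rodino and Tramontana \cite{GRT} have shown that such a factorization exists throughout the metaplectic semigroup. By \cite{PS2}, this semigroup contains $U(t)$ when the coefficients are continuous. The point of our first result is therefore the formula for the selfadjoint factor and its two-sided estimate.

\begin{thm}\label{T1}
For every $t\ge0$, the function $\gamma_t$ is a quadratic form, and its matrix $\Gamma_t$ is such that the spectrum of $2iJ\Gamma_t$ lies in $(-1,1)$. Let $\alpha_t$ be the quadratic form with matrix $\mathcal A_t=(2J)^{-1}\arctan(2J\Gamma_t)$. Then
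$$U(t)=e^{-\alpha_t^w}\mathcal V_t$$
with $\mathcal V_t$ metaplectic, and
\begin{equation}\label{compare}
\frac{\omega_t}{1+2\delta_t}\le\gamma_t\le\alpha_t\le(1+\delta_t)\gamma_t\le(1+\delta_t)\,\omega_t.
\end{equation}
\end{thm}

For a constant symbol, $\alpha_t=ta_t$ by uniqueness of the polar decomposition, and $\delta_t=O(t^2)$. Hence
$$a_t(X)=\big(1+O(t^2)\big)\frac1t\int_0^t\re q\big(e^{-2s\im F}X\big)\dd s,$$
uniformly in $X$, even in the most degenerate directions. Since $\omega_t\asymp\kappa_t$ for $t\le1$ (Lemma \ref{dil}), the lower bound of \cite{AB} is an equivalence.

The proof uses a Riccati equation for $\gamma_t$. For constant symbols and small times, this equation appears in \cite[Section 2]{HPV2}, following Sj\"ostrand \cite{Sj}, as a Hamilton--Jacobi equation for a deformation of the phase space. A lower bound by a multiple of the Gramian is also derived there. We use the equation globally in time, to compute the Weyl symbol of $U(t)U(t)^*$.

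\begin{rk}\label{noexp}
For small $t$, it is also proved in \cite{AB} that $\mathcal V_t=e^{-i\beta^w}$ for some real quadratic form $\beta$. This restriction on $t$ cannot be removed: the property fails for $q=\xi^2+ix^2$ and $t=\pi/\sqrt2$, even up to a phase. We check this at the end of Section \ref{polar}.
\end{rk}

\subsection{Regularizing effects}
Let $q$ be constant and $Y_1,\dots,Y_m\in S^\perp\setminus\{0\}$. Improving on \cite{HPV1,HPV2}, Theorem 2.6 of \cite{AB} states that, for small $t$,
\begin{equation}\label{old}
\big\|\langle Y_1,X\rangle^w\cdots\langle Y_m,X\rangle^we^{-tq^w}\big\|\le C^m\sqrt{m!}\,\prod_{j=1}^m|Y_j|\,t^{-k_{Y_j}-\frac12}.
\end{equation}
The next theorem is two-sided, and uniform with respect to the time and to the symbol.

\begin{thm}\label{T2}
For all $t\ge0$, $m\ge1$ and all non-zero linear forms $\ell_1,\dots,\ell_m$,
$$\Big(\frac m{700n}\Big)^{\frac m2}\prod_{j=1}^m|\ell_j|_{\gamma_t}\le\frac{\|\ell_1^w\cdots\ell_m^wU(t)\|}{\|U(t)\|}\le2(m+n)^{\frac m2}\prod_{j=1}^m|\ell_j|_{\gamma_t}.$$
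Moreover, if $|\ell|_{\gamma_t}<\infty$, then $\|e^{\ell^w}U(t)\|=\|U(t)\|\exp(|\ell|_{\gamma_t}^2/4)$.
\end{thm}

In particular, $\ell_1^w\cdots\ell_m^wU(t)$ is bounded if and only if every $\ell_j$ vanishes on $\Ker\omega_t$. The last identity is close to the norm formulas of Viola \cite{Vi} for compact evolution operators. We have not tried to optimize the constants in the inequalities. For fixed $m$ and short times, however, the exact constant can be found.

\begin{thm}\label{T3}
If $\delta_t\le1$ and the non-zero linear forms $\ell_1,\dots,\ell_m$ vanish on $\Ker\omega_t$, then
\begin{equation}\label{semi}
\|\ell_1^w\cdots\ell_m^wU(t)\|=\big(1+O(\sqrt{\delta_t})\big)\sup_{X\in\R^{2n}}|\ell_1(X)\cdots\ell_m(X)|\,e^{-\omega_t(X)},
\end{equation}
with an implied constant depending only on $m$ and $n$.
\end{thm}

\begin{cor}\label{C1}
Let $q$ be constant, $Y_1,\dots,Y_m\in S^\perp\setminus\{0\}$ and $L=\langle Y_1,X\rangle^w\cdots\langle Y_m,X\rangle^w$. There is $C>1$, depending only on $q$, such that for $0<t\le1$,
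$$C^{-m}\le\frac{\|Le^{-tq^w}\|}{\sqrt{m!}\,\prod_{j=1}^m\big(\sum_{k=0}^{k_0}t^{-k-\frac12}|Y_j^{(k)}|\big)}\le C^m.$$
Furthermore, as $t\to0^+$,
$$t^{k_{Y_1}+\dots+k_{Y_m}+\frac m2}\|Le^{-tq^w}\|=\max_{X\in S^\perp}e^{-\omega^0(X)}\prod_{j=1}^m\big|\langle Y_j,X^{(k_{Y_j})}\rangle\big|+O(t),$$
and this maximum is positive and finite.
\end{cor}

So neither the power of $t$ nor the factor $\sqrt{m!}$ in \eqref{old} can be improved, whatever the symbol and the directions. The passage from $\omega_t$ to $\omega^0$ is a classical scaling argument in control theory \cite{Se}. See \cite{TZ} for finer expansions of Gramians, with sharp directional smoothing estimates for linear Fokker--Planck equations.

\begin{ex}
For the Kramers--Fokker--Planck operator $q^w=-\partial_v^2+v^2+v\partial_x$ on $\R^2$, we have $\omega_t=tv^2+t(\eta+t\xi/2)^2+t^3\xi^2/12$. As $t\to0^+$, formula \eqref{semi} gives
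$$\|ve^{-tq^w}\|\sim\frac1{\sqrt{2et}},\qquad\|\partial_ve^{-tq^w}\|\sim\sqrt{\frac2{et}},\qquad\|\partial_xe^{-tq^w}\|\sim\sqrt{\frac6{et^3}}.$$
\end{ex}

\subsection{Subelliptic estimates}
Here the symbol is constant. Given a quadratic form $p\ge0$ and $s>0$, we ask whether
\begin{equation}\label{subest}
\forall u\in D(q^w),\quad\big\|(1+p^w)^{s/2}u\big\|\le C\big(\|q^wu\|+\|u\|\big).
\end{equation}
Pravda-Starov \cite{PS1} proved this for $S=\{0\}$, $p=|X|^2$ and $s=2/(2k_0+1)$, and upper bounds for the resolvent were deduced in \cite{OPP}. Theorem 2.10 of \cite{AB}, which sharpens \cite{HPV1}, gives \eqref{subest} for arbitrary $S$ when
$$p=p_k:=\sum_{j=0}^kr\circ(\im F)^j,\qquad s=\frac2{2k+1},\qquad0\le k\le k_0.$$
To obtain a complete answer, we introduce, for $z\in\mathbb C$, the weight
$$M_z(X)=|q(X)+z|+\sum_{k=1}^{k_0}\Big(\re q\big((\im F)^kX\big)\Big)^{\frac1{2k+1}}.$$

\begin{thm}\label{T4}
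Let $p\ge0$ be a quadratic form and let $s\ge0$. Uniformly for $\re z\ge1$,
$$\big\|(1+p^w)^{s/2}(q^w+z)^{-1}\big\|\asymp\sup_{X\in\R^{2n}}\frac{(1+p(X))^{s/2}}{M_z(X)},$$
with constants depending only on $q$, $p$ and $s$. In particular, the two sides are finite simultaneously.
\end{thm}

The case $s=0$ reads $\|(q^w+z)^{-1}\|\asymp1/\inf M_z$. Exponents of this type are familiar from semiclassical resolvent estimates for operators of principal type \cite{DSZ,Sj}. No such condition is imposed here.

\begin{cor}\label{C2}
Let $p\ge0$ be a quadratic form and let $s>0$.
\begin{enumerate}
\item The estimate \eqref{subest} holds if and only if $p^{s/2}\le CM_1$ on $\R^{2n}$ for some $C>0$.
\item Let $r\neq0$, $0\le k\le k_0$ and $p=p_k$. Then \eqref{subest} holds for all the operators $q^w-i\nu$, $\nu\in\R$, with the same constant if and only if $s\le2/(2k+1)$.
\item Let $p=|X|^2$. If $q$ has a zero in $S\setminus\{0\}$, then \eqref{subest} fails. Otherwise, let $k_*\in\{0,\dots,k_0\}$ be the least $k$ such that $q$ has no zero in $V_k\setminus\{0\}$. Then \eqref{subest} holds if and only if $s\le2/(2k_*+1)$.
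\end{enumerate}
\end{cor}

\begin{ex}
Let $q=x_1^2+i(\xi_1^2+2x_1x_2-x_2^2-\xi_2^2)$. The spaces $V_0,\dots,V_3$ are obtained by setting $x_1,\xi_1,x_2,\xi_2$ successively equal to zero. Thus $S=\{0\}$ and $k_0=3$. The symbol is not elliptic, but it has no zero in $V_1\setminus\{0\}$, so $k_*=1$. The optimal isotropic exponent is $2/3$, whereas \cite{PS1,AB} give $2/7$.
\end{ex}

\begin{ex}
Let $q^w=-\partial_v^2+v^2+v\partial_x-i\partial_y^2$ on $\R^3$, and let $\zeta$ be the variable dual to $y$. Then
$$M_1\asymp1+v^2+\eta^2+|\xi|^{2/3}+|v\xi+\zeta^2|.$$
It follows that $\zeta^2\le CM_1^2$, and both sides have the same order when $(v,\eta,\xi,\zeta)=(\lambda,0,-\lambda^3,\lambda^2)$, $\lambda\to+\infty$. Hence \eqref{subest} holds for $p=\zeta^2$ exactly when $s\le1$. The optimal exponent is not of the form $2/(2k+1)$, and the gain occurs in a direction in which the semigroup does not regularize.
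\end{ex}

\section{Splitting of the evolution operators}\label{polar}

In this section we prove Theorem \ref{T1}, except for \eqref{compare}. We write $I=I_{2n}$ and often omit the time variable.

\begin{lem}\label{ric}
The function $\gamma_t$ is a quadratic form, whose matrix solves
\begin{equation}\label{riccati}
\dot\Gamma=R-4\Gamma J^TRJ\Gamma-H^T\Gamma-\Gamma H,\qquad\Gamma_0=0.
\end{equation}
The spectrum of $2iJ\Gamma_t$ lies in $(-1,1)$, and
\begin{equation}\label{det}
\det(I+2iJ\Gamma_t)=c_t^2,\quad\text{where}\quad c_t=\exp\Big(-2\int_0^t\Tr(J^TR_sJ\Gamma_s)\dd s\Big).
\end{equation}
\end{lem}

\begin{proof}
We use the usual completion of the square of linear-quadratic control. Let $\Gamma$ be the maximal solution of \eqref{riccati}, which is real and symmetric. Along any trajectory in \eqref{value},
$$\frac{\dd}{\dd s}\langle\Gamma Z,Z\rangle=r(Z)+|v|^2-\big|v+2\sqrt RJ\Gamma Z\big|^2.$$
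The feedback $v=-2\sqrt RJ\Gamma Z$ is admissible, since it leads to a linear equation with integrable coefficients. Hence $\gamma_t(X)=\langle\Gamma_tX,X\rangle$ as long as $\Gamma$ exists. The bounds $0\le\Gamma_t\le\Omega_t$ then exclude blow-up.

Since $J^2=-I$ and $H^TJ+JH=0$, the matrix $N=2\Gamma+iJ=iJ(I+2iJ\Gamma)$ satisfies
$$\dot N=(2iRJ-H^T)N+N(4JRJ\Gamma-H).$$
As $\Tr(RJ)=\Tr H=0$, Liouville's formula gives \eqref{det}. By the normal form recalled in Subsection \ref{weyl}, the spectrum of $2iJ\Gamma_t$ is real and symmetric about $0$. Its spectral radius is continuous in $t$, vanishes at $t=0$, and never equals $1$ by \eqref{det}.
\end{proof}

For fixed $t$, there are thus linear symplectic coordinates in which
\begin{equation}\label{nf}
\gamma_t=\sum_{j\le n_1}\frac{\mu_j}2(x_j^2+\xi_j^2)+\eta\sum_{n_1<j\le n_2}x_j^2,\qquad
\alpha_t=\sum_{j\le n_1}\lambda_j(x_j^2+\xi_j^2)+\eta\sum_{n_1<j\le n_2}x_j^2,
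\end{equation}
with $\mu_j=\tanh(2\lambda_j)\in(0,1)$. The number $\eta>0$ can be chosen freely, by a symplectic dilation. By \eqref{det},
\begin{equation}\label{ct}
c_t=\prod_j(1-\mu_j^2)^{1/2}=\prod_j\cosh(2\lambda_j)^{-1}.
\end{equation}

\begin{lem}\label{UU}
Let $\rho_t=c_te^{-2\gamma_t}$. Then $U(t)U(t)^*=\rho_t^w=e^{-2\alpha_t^w}$. In particular, $\|U(t)\|=e^{-\sum_j\lambda_j}$.
\end{lem}

\begin{proof}
By \eqref{moyal},
\begin{align*}
q\,\sharp\,\rho+\rho\,\sharp\,\bar q&=2r\rho-\tfrac12\Tr(J^TRJ\nabla^2\rho)+\langle HX,\nabla\rho\rangle\\
&=\big(2r(X)-8r(J\Gamma X)+2\Tr(J^TRJ\Gamma)-4\langle HX,\Gamma X\rangle\big)\rho,
\end{align*}
and this equals $-\partial_t\rho$ by Lemma \ref{ric}. For $u,v\in\Sch(\R^n)$, let $u_s,v_s$ solve the backward equation $\partial_sf=\bar q_s^wf$ with values $u,v$ at $s=t$. They are provided by Lemma \ref{wp}, and their values at $s=0$ are $U(t)^*u$ and $U(t)^*v$. The absolutely continuous function $s\mapsto\langle\rho_s^wu_s,v_s\rangle$ has zero derivative, and $\rho_0=1$. This proves the first equality. The second one is Mehler's formula, in view of \eqref{nf} and \eqref{ct}.
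\end{proof}

It remains to identify the unitary factor. Let $\widehat X$ be the column of operators $(x,D_x)$, and let $\mathcal R_t$ be the complex symplectic matrix solving $\dot{\mathcal R}=-2iF\mathcal R$, $\mathcal R_0=I$. For $u\in\Sch(\R^n)$, the vector $v=\widehat XUu-\mathcal RU\widehat Xu$ satisfies $\partial_tv=-q^wv-2iFv$ and $v(0)=0$. It vanishes by the $L^2$ energy estimate, so that
\begin{equation}\label{egorov}
\widehat XU=\mathcal RU\widehat X,\qquad\widehat XU^*=\overline{\mathcal R}^{\,-1}U^*\widehat X.
\end{equation}
Applied to the constant symbol $\alpha_t$, this gives $\widehat Xe^{-\alpha_t^w}=\Sigma e^{-\alpha_t^w}\widehat X$, with $\Sigma=e^{-2iJ\mathcal A_t}$. Lemma \ref{UU} and the injectivity of $e^{-2\alpha_t^w}$ yield $\mathcal R\overline{\mathcal R}^{\,-1}=\Sigma^2$. Since $\overline\Sigma=\Sigma^{-1}$, the symplectic matrix $M=\Sigma^{-1}\mathcal R$ is real.

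Let $\mathcal V$ be a metaplectic operator associated with $M$. Then $B=U\mathcal V^{-1}$ satisfies $\widehat XB=\Sigma B\widehat X$. By \eqref{left}, its Weyl symbol $f\in\Sch'(\R^{2n})$ solves
$$\tfrac i2(I+\Sigma)J\nabla f=(\Sigma-I)Xf.$$
The matrix $I+\Sigma$ is invertible, because $\Sigma$ has positive eigenvalues. The symbol of $e^{-\alpha_t^w}$ is a smooth, nowhere vanishing solution of the same system, so the quotient of the two symbols is constant. This constant has modulus one since $BB^*=e^{-2\alpha_t^w}$. Absorbing it into $\mathcal V$, we obtain $U(t)=e^{-\alpha_t^w}\mathcal V_t$.

\begin{proof}[Proof of Remark \ref{noexp}]
When $n=1$, the matrix $\re\Sigma=\cos(2J\mathcal A_t)$ is a positive multiple of $I$. Hence $M$ is a positive multiple of $\re\mathcal R_t$. For $q=\xi^2+ix^2$ we have $F^2=-iI$, and at $t=\pi/\sqrt2$ we find
$$\re e^{-2itF}=-(\cosh\pi)I+\frac{\sinh\pi}{\sqrt2}\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$
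So $M$ has two distinct negative eigenvalues, and is not the exponential of a real matrix. By \eqref{egorov}, the symplectic matrix of $e^{-i\beta^w}$ is such an exponential.
\end{proof}

\section{Study of the selfadjoint part}\label{self}

\subsection{Comparison with the Gramian}
We prove \eqref{compare}. A trajectory in \eqref{value} satisfies $\sqrt{R_s}\,\Phi(s,t)X=\sqrt{R_s}\,Z(s)+(\mathcal Kv)(s)$, where
$$(\mathcal Kv)(s)=2\int_s^t\sqrt{R_s}\,\Phi(s,\tau)J\sqrt{R_\tau}\,v(\tau)\dd\tau.$$
Set $\widetilde R_s=\Phi(s,t)^TR_s\Phi(s,t)$. The flow being symplectic, we have $\Phi(s,\tau)J=\Phi(s,t)J\Phi(\tau,t)^T$. The squared Hilbert--Schmidt norm of $\mathcal K$ on $L^2(0,t;\R^{2n})$ is therefore
$$4\iint_{0<s<\tau<t}\Tr\big(J^T\widetilde R_sJ\widetilde R_\tau\big)\dd s\dd\tau=2\delta_t,$$
because the integrand is symmetric in $(s,\tau)$. By the triangle and Cauchy--Schwarz inequalities,
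$$\omega_t(X)\le(1+2\delta_t)\int_0^t\big(r_s(Z)+|v|^2\big)\dd s.$$
Taking the infimum gives $\omega_t\le(1+2\delta_t)\gamma_t$.

Next, $J\dot\Omega=JR+[H,J\Omega]$, so that $\dot\delta=2\Tr(J^TRJ\Omega)\ge2\Tr(J^TRJ\Gamma)$. Comparing with \eqref{det}, we get
\begin{equation}\label{cdelta}
e^{-\delta_t}\le c_t\le1.
\end{equation}
For $y>0$ we have $1\le y/\tanh y\le1+\log\cosh y$. Indeed, the last two functions agree at $0$, and the inequality between their derivatives reduces to $\tanh y\le y$. With \eqref{ct} and \eqref{cdelta}, this gives $1\le2\lambda_j/\mu_j\le1+\delta_t$. By \eqref{nf}, $\gamma_t\le\alpha_t\le(1+\delta_t)\gamma_t$. Theorem \ref{T1} is proved.

\subsection{Short times for constant symbols}
Let $D_t$ be the map of $S^\perp$ equal to multiplication by $t^{-k-1/2}$ on $E_k$.

\begin{lem}\label{dil}
The form $\omega^0$ is positive definite on $S^\perp$. Uniformly for $0<t\le1$ and $X\in S^\perp$,
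$$\omega_t(D_tX)=\omega^0(X)+O(t|X|^2),\qquad\kappa_t(D_tX)\asymp|X|^2.$$
Moreover, for $0<t\le1$, $|\tau|\le2t$ and $X\in\R^{2n}$, we have $\gamma_t(X)\asymp\omega_t(X)\asymp\kappa_t(X)$ and
\begin{equation}\label{stab}
t\,r(e^{\tau H}X)+\kappa_t\big(t(\re F)X\big)+\kappa_t\big(t(\im F)X\big)\le C\kappa_t(X).
\end{equation}
\end{lem}

\begin{proof}
The matrix $\sqrt R(\im F)^j$ vanishes on $E_k$ for $j<k$, and is injective on $E_k$ for $j=k$. Hence $\omega^0$ is positive definite on $S^\perp$ and, for $|s|\le2$,
\begin{align*}
\sqrt t\,\sqrt R\,e^{-stH}D_tX&=\sum_k\frac{(-2s)^k}{k!}\sqrt R\,(\im F)^kX^{(k)}+O(t|X|),\\
\kappa_t(D_tX)&=\sum_k\big|\sqrt R\,(\im F)^kX^{(k)}\big|^2+O(t|X|^2).
\end{align*}
For $t>0$, both $\omega_t$ and $\kappa_t$ have kernel $S$. So $\omega_t\circ D_t$ and $\kappa_t\circ D_t$ extend to continuous families of positive definite forms on $S^\perp$, indexed by $[0,1]$. All the forms in the statement vanish on $S$. Together with \eqref{compare}, this proves the equivalences and bounds the first term of \eqref{stab}.

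The second term is at most $Ct^3|RX|^2\le Ct\,r(X)$. The third one is at most $\kappa_t(X)+t^{2k_0+3}r((\im F)^{k_0+1}X)$. The last form vanishes on $S$, and its value at $D_tX$ is $O(t^2|X|^2)$.
\end{proof}

\section{Regularizing effects}\label{reg}

We fix $t$, omit it from the notation, and put $L=\ell_1^w\cdots\ell_m^w$. By Theorem \ref{T1}, $\|LU\|=\|Le^{-\alpha^w}\|$. By metaplectic invariance, we may work in the coordinates \eqref{nf}.

\subsection{Upper bound}
Assume that $|\ell_j|_\gamma=1$ for all $j$. Let $\mathcal N=\gamma^w-\frac12\sum_j\mu_j\ge0$, and let $\Pi_y$ be its spectral projector on $[0,y]$. The operator $\alpha^w-\sum_j\lambda_j$ commutes with $\mathcal N$ and dominates it. Therefore $\|LU\|\le\|U\|\,\|Le^{-\mathcal N}\|$.

Each $\ell_j^w$ is a combination of the creation and annihilation operators in $x_1,\dots,x_{n_1}$, and of the multiplications by $x_i$, $n_1<i\le n_2$. Since $\mu_i<1$, it maps the range of $\Pi_y$ into that of $\Pi_{y+1}$. Since $\ell_j^2\le\gamma$, we also have $\|\ell_j^wv\|^2\le\langle\gamma^wv,v\rangle\le(y+n)\|v\|^2$ on the range of $\Pi_y$. Thus
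$$\|L\Pi_y\|\le(y+m+n)^{m/2}\le(m+n)^{m/2}e^{y/2}.$$
The formula $e^{-\mathcal N}=\int_0^\infty\Pi_ye^{-y}\dd y$ now gives the upper bound of Theorem \ref{T2}.

\subsection{Lower bound}
Let $G=2\Gamma$. We choose $\eta$ so small that $G\le I$ and $(1+2\eta)^{n/2}\le2$. By \eqref{left}, the symbol of $L\rho^w$ is $g\rho$, where $g$ is a polynomial of degree $m$ with principal part $\prod_j\ell_j(X-iJGX)$. Fix $X\in\R^{2n}$, and test on the coherent state $\varphi_Y$ with $Y=\tau(I+G)X$, $\tau\in[-1,1]$. Completing the square in \eqref{husimi}, we obtain
$$\langle L\rho^w\varphi_Y,\varphi_Y\rangle=c\,\det(I+G)^{-1/2}e^{-\tau^2\langle G(I+G)X,X\rangle}\,\tilde g(\tau).$$
Here $\tilde g$ is a polynomial of degree at most $m$, and its coefficient of $\tau^m$ is $\prod_j\ell_j(X-iJGX)$. As the $\ell_j$ are real, Chebyshev's inequality for leading coefficients gives
$$\max_{[-1,1]}|\tilde g|\ge2^{1-m}\prod_j|\ell_j(X)|.$$
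We have $\langle G(I+G)X,X\rangle\le4\gamma(X)$ and, by \eqref{ct},
$$c\,\det(I+G)^{-1/2}\ge\frac12\prod_j\Big(\frac{1-\mu_j}{1+\mu_j}\Big)^{1/2}=\frac12\|U\|^2.$$
Since $\|L\rho^w\|\le\|LU\|\,\|U\|$, it follows that
\begin{equation}\label{low}
\|LU\|\ge2^{-m}\|U\|\sup_Xe^{-4\gamma(X)}\prod_j|\ell_j(X)|.
\end{equation}

If some $\ell_j$ does not vanish on $\Ker\gamma$, the supremum is infinite. To see this, start from a point where no $\ell_i$ vanishes and move along $\Ker\gamma$. Otherwise, the $\ell_j$ are defined on the Euclidean space $(\R^{2n}/\Ker\gamma,\gamma)$, of dimension $d\le2n$. For a standard Gaussian vector $w\in\R^d$, one has $\mathbb E\log|w_1|>-\log2$ and $\mathbb E\log|w|\le\frac12\log d$. Averaging $\sum_j\log|\ell_j|$ over the unit sphere therefore gives a point $X_0$ such that
\begin{equation}\label{sphere}
\gamma(X_0)=1,\qquad\prod_j|\ell_j(X_0)|\ge(8n)^{-m/2}\prod_j|\ell_j|_\gamma.
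\end{equation}
Taking $X=\sqrt{m/8}\,X_0$ in \eqref{low} proves the lower bound, since $256e<700$.

We turn to the last assertion of Theorem \ref{T2}. In suitable symplectic coordinates, $\ell=x_1$. Multiplying the kernel of $\rho^w$ by $e^{x_1+y_1}$, we get $\|U^*e^{x_1}f\|^2=\langle(e^{2\ell}\rho)^wf,f\rangle$ for $f\in C_c^\infty(\R^n)$. If $|\ell|_\gamma<\infty$, then $e^{2\ell}\rho$ is a translate of $e^{|\ell|_\gamma^2/2}\rho$. Its quantization is unitarily equivalent to $e^{|\ell|_\gamma^2/2}UU^*$, and the identity follows by duality.

\subsection{Exact asymptotics}
\begin{proof}[Proof of Theorem \ref{T3}]
The constants below depend only on $m$ and $n$. We normalize $|\ell_j|_\gamma=1$ and take any $h\in(\sqrt{2\delta},2]$. By \eqref{ct} and \eqref{cdelta}, $\mu_j^2\le2\delta$. We may thus choose $\eta$ so that $G=2\Gamma\le hI$.

Put $Y=\sqrt GX$. Then $\ell_j(X)=\langle e_j,Y\rangle$ with $|e_j|\le1$, and $\rho=ce^{-|Y|^2}$. By \eqref{left}, left and right composition with $\ell_j^w$ act on functions of $Y$ as
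$$\big\langle e_j,Y\pm\tfrac i2\sqrt GJ\sqrt G\,\nabla_Y\big\rangle,\qquad\text{where}\quad\|\sqrt GJ\sqrt G\|\le h.$$
Hence the symbol of $L\rho^wL^*$ is
$$c\Big(\prod_j\langle e_j,Y\rangle^2+hg(Y)\Big)e^{-|Y|^2},$$
where $g$ is a polynomial of degree at most $2m$ with bounded coefficients. Each $X$-derivative of order at least two of this symbol is $O(h)$. Lemma \ref{norm} gives
$$\|LU\|^2=c\Big(\sup_Xe^{-2\gamma(X)}\prod_j\ell_j(X)^2+O(h)\Big).$$
The supremum is bounded from below by \eqref{sphere}, and $c=1+O(\delta)$ by \eqref{cdelta}. By \eqref{compare} and homogeneity, replacing $\gamma$ by $\omega$ changes the supremum by a factor between $(1+2\delta)^{-m}$ and $1$. We conclude by letting $h\to\sqrt{2\delta}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
By Lemma \ref{dil}, $|\langle Y,\cdot\rangle|_{\gamma_t}\asymp|D_tY|$ for $Y\in S^\perp$ and $0<t\le1$. For such $t$ we also have $0<\|e^{-q^w}\|\le\|e^{-tq^w}\|\le1$. The first assertion thus follows from Theorem \ref{T2}.

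For the second one, the supremum in \eqref{semi} may be taken over $S^\perp$. We substitute $D_tX$ for $X$, and we use Lemma \ref{dil}, the bound $\delta_t=O(t^2)$ and
$$t^{k_Y+1/2}\langle Y,D_tX\rangle=\langle Y,X^{(k_Y)}\rangle+O(t|X|).$$
The maximum is finite because $\omega^0$ is positive definite on $S^\perp$. It is positive because none of the limiting linear forms is zero.
\end{proof}

\section{Subelliptic estimates}\label{sub}

In this section, constants depend only on $q$, $p$ and $s$. We fix $z$ with $\re z\ge1$, and set
$$P=q^w+z,\quad b=\im q,\quad b_z=b+\im z,\quad\lambda_*=\inf M_z,\quad K=\sup\frac{(1+p)^{s/2}}{M_z}.$$
Note that $\lambda_*\ge\re z$ and $K\lambda_*\ge1$.

\subsection{Upper bound for the resolvent}
The idea of deriving subelliptic estimates from semigroup bounds by interpolation comes from \cite{HPV1}. The new step is to exploit $\im q$ as well. At each time scale, we turn a pointwise inequality involving $|b_z|$ into an inequality between quadratic forms, which can be quantized.

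For $0<t\le1/\re z$, let $T=tP$ and $\Theta=1+\kappa_t+t|b_z|$. The definitions show that
\begin{equation}\label{theta}
tM_z\le C\Theta,\qquad\text{and}\qquad tM_z(X)\le2\ \Longrightarrow\ \Theta(X)\le C_0.
\end{equation}
We call a complex quadratic form $f$ \emph{dominated} if $|f|\le C\kappa_t$. By simultaneous diagonalization, such a form is a combination, with bounded coefficients, of at most $4n$ squares $\ell^2\le\kappa_t$. Theorem \ref{T2} and Lemma \ref{dil} therefore give
\begin{equation}\label{dom}
\|f_1^we^{-T}\|+\|f_1^wf_2^we^{-T}\|\le C\quad\text{if $f_1$ and $f_2$ are dominated.}
\end{equation}

\begin{lem}\label{L0}
For all $u\in D(P)$, we have $\lambda_*\|u\|\le C\|Pu\|$.
\end{lem}

\begin{proof}
We may take $u\in\Sch(\R^n)$. By \eqref{theta} and Lemma \ref{yuan}, there is $\theta\in[-1,1]$ such that $1+\kappa_t+\theta tb_z\ge t\lambda_*/C$. The difference of the two sides is a nonnegative quadratic form plus a nonnegative constant, so its quantization is nonnegative. We test it on $v=e^{-T}u$. Using \eqref{dom} and $\langle tb_z^wv,v\rangle=\im\langle Tv,v\rangle$, we get
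$$t\lambda_*\|v\|\le C_1\big(\|u\|+\|Tu\|\big).$$
On the other hand, $\|v\|\ge\|u\|-\|Tu\|$. If $\lambda_*\ge2C_1\re z$, the choice $t=2C_1/\lambda_*$ is allowed and gives $\|u\|\le3\|Tu\|$. Otherwise, the bound $\re z\,\|u\|\le\|Pu\|$ is enough.
\end{proof}

This proves the upper bound when $s=0$ or $p=0$. We now assume that $s>0$, $p\ne0$ and $K<\infty$. Since $M_z$ grows at most quadratically, this forces $s\le2$.

\begin{lem}\label{L3}
For $0<t\le1/\lambda_*$ and $v\in L^2(\R^n)$,
$$\big\|(1+p^w)^{3/2}e^{-T}(1+T)^{-2}v\big\|\le C(K/t)^{3/s}\|v\|.$$
\end{lem}

\begin{proof}
By \eqref{theta}, there is a point where $\Theta\le C_0$, and $p\le(KM_z)^{2/s}\le C(K/t)^{2/s}$ on the set $\{\Theta\le4C_0\}$. Lemma \ref{growth} shows that $\tilde p=C^{-1}(K/t)^{-2/s}p$ satisfies $\tilde p\le\Theta$ everywhere, if $C$ is large enough. By Lemma \ref{yuan}, we have $\tilde p\le1+\kappa_t+\theta tb_z$ for some $\theta\in[-1,1]$. Separating the homogeneous parts,
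\begin{equation}\label{cert}
0\le\tilde p\le g:=\kappa_t+\theta tb,\qquad1+\theta t\im z\ge0.
\end{equation}

The coefficients of $g$ are bounded. We apply Theorems \ref{T1} and \ref{T2} to the constant symbol $g$, for which $\omega_\tau=\tau g$ and $\delta_\tau\le C\tau^2$. If $\ell_1^2,\ell_2^2,\ell_3^2\le g$, we obtain
$$\big\|\ell_1^w\ell_2^w\ell_3^w(1+g^w)^{-2}\big\|\le\int_0^\infty\tau e^{-\tau}\big\|\ell_1^w\ell_2^w\ell_3^we^{-\tau g^w}\big\|\dd\tau\le C\int_0^\infty\tau e^{-\tau}\Big(\frac{1+\tau^2}\tau\Big)^{3/2}\dd\tau\le C.$$
Write $\tilde p=\sum_{i=1}^{2n}\ell_i^2$, and let $\mathcal E=2+\kappa_t^w+\theta tb_z^w$. By \eqref{cert}, $\mathcal E$ is the sum of $1+g^w$ and a nonnegative constant. For $u\in\Sch(\R^n)$, it follows that
$$\big\|(\tilde p^w)^{3/2}u\big\|^2=\sum_i\|\ell_i^w\tilde p^wu\|^2\le C\|(1+g^w)^2u\|^2\le C\|\mathcal E^2u\|^2.$$
As $K/t\ge1$ and $\mathcal E\ge1$, we deduce that $\|(1+p^w)^{3/2}u\|\le C(K/t)^{3/s}\|\mathcal E^2u\|$.

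Next, $\mathcal E=f^w+\beta-i\theta T$, where $f=\kappa_t+i\theta tr$ and $\beta=2+i\theta t\re z$. Hence
$$\mathcal E^2=(f^w+\beta)^2-2i\theta(f^w+\beta)T-\theta^2T^2-\theta\,(t\{q,f\})^w.$$
The form $f$ is dominated. So is $t\{q,f\}(X)=4f(tFX,X)$, by \eqref{stab}. Since $|\beta|\le3$ and $T$ is accretive, \eqref{dom} gives
$$\|\mathcal E^2e^{-T}u\|\le C\big(\|u\|+\|Tu\|+\|T^2u\|\big)\le C\|(1+T)^2u\|.$$
Finally, $\Sch(\R^n)$ is a core for $T$ and is invariant under the semigroup, so it is a core for $T^2$. The lemma follows by density.
\end{proof}

We now sum over dyadic scales. Let $\mathcal M$ be the algebra of Laplace transforms of complex measures on $[0,\infty)$ having an exponential moment. Its elements can be evaluated at $tP$ by integrating the semigroup. Set
$$f(\zeta)=e^{-\zeta}(1+\zeta)^{-2},\qquad\phi(\zeta)=2f(\zeta)-f(2\zeta)=1+O(\zeta^2).$$
Since $f(2\zeta)/f(\zeta)$ belongs to $\mathcal M$, we can write
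$$\phi=fh_0,\qquad\phi(\zeta)-\phi(2\zeta)=\zeta f(\zeta)h(\zeta),$$
with $h_0,h\in\mathcal M$ and $|h(iy)|\le C\min(|y|,|y|^{-1})$ for real $y$. Let $t_j=2^{-j}/\lambda_*$ for $j\in\mathbb Z$, and let $u\in D(P)$. As $\phi(t_jP)u\to u$ when $j\to+\infty$, we have $u=\sum_{j\ge0}u_j$, where
$$u_j=f(t_jP)v_j,\qquad v_0=h_0(t_0P)u,\qquad v_j=t_jh(t_jP)Pu\quad(j\ge1).$$
A contraction semigroup is the compression of a unitary group \cite[Chapter I, Section 8]{SF}. The spectral theorem for this group gives
$$\sum_{j\ge1}\|h(t_jP)Pu\|^2\le\sup_{y\in\R}\sum_{j\ge1}|h(it_jy)|^2\,\|Pu\|^2\le C\|Pu\|^2.$$
Using Lemma \ref{L0} for $j=0$, we get $\sum_{j\ge0}t_j^{-2}\|v_j\|^2\le C\|Pu\|^2$.

Let $B=K^{-1}(1+p^w)^{s/2}$, and let $\Pi_i$ be its spectral projector on $[1/t_i,2/t_i)$, $i\in\mathbb Z$. We have $\|u_j\|\le\|v_j\|$, and $\|B^{3/s}u_j\|\le Ct_j^{-3/s}\|v_j\|$ by Lemma \ref{L3}. Hence
$$\|B\Pi_iu_j\|\le C\min\big(2^{i-j},2^{-(3/s-1)(i-j)}\big)\,t_j^{-1}\|v_j\|.$$
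Since $3/s>1$, Young's inequality for sequences gives $\|Bu\|\le C\|Pu\|$. This is the upper bound in Theorem \ref{T4}.

\subsection{Lower bound for the resolvent}
Fix $X\in\R^{2n}$ and put $\lambda=M_z(X)\ge\re z$. It suffices to find a non-zero $u\in\Sch(\R^n)$ such that
\begin{equation}\label{goal}
\|Pu\|\le C\lambda\|u\|,\qquad\|(1+p^w)^{s/2}u\|\ge C^{-1}(1+p(X))^{s/2}\|u\|.
\end{equation}

\smallskip\noindent\textbf{1.} \emph{Choice of the center.} By the Cauchy--Schwarz inequality, there is a linear form with $\ell^2\le p$ and $\ell(X)^2=p(X)$. The function $y(\sigma)=\ell(e^{\sigma H/\lambda}X)$ solves a monic linear differential equation of order $2n$, with bounded constant coefficients. By compactness, $\sup_{[-2,2]}|y'|\le C\sup_{[-1,1]}|y|$. Let $\sigma_0$ maximize $|y|$ on $[-1,1]$, and set
$$X_\tau=e^{(\tau+\sigma_0/\lambda)H}X,\qquad l=\ell(X_0).$$
Then $l^2\ge p(X)$. The form $b$ is invariant under its flow, and $\kappa_{1/\lambda}(X)\le k_0+1$. Using \eqref{stab}, we get for $|\tau|\le1/\lambda$
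\begin{equation}\label{traj}
|b_z(X_\tau)|\le\lambda,\qquad r(X_\tau)\le C\lambda,\qquad|\ell(X_\tau)-l|\le C\lambda|\tau|\,|l|.
\end{equation}

\smallskip\noindent\textbf{2.} \emph{Construction of a quasimode.} We claim that some non-zero $u\in\Sch(\R^n)$ satisfies
\begin{equation}\label{quasi}
\|Pu\|\le C\lambda\|u\|,\qquad\|(\ell^w-l)u\|\le\big(\tfrac18|l|+C_2\big)\|u\|.
\end{equation}
We shall fix a small constant $\varepsilon\in(0,1]$, with $\varepsilon\|H\|\le1/4$, and then a large constant $\Lambda$. Let $N=|HX_0|=|\nabla b(X_0)|$.

If $N\le\Lambda\lambda$, the coherent state $u=\mathcal T_{X_0}\varphi$ satisfies \eqref{quasi}. Indeed, conjugation by $\mathcal T_{X_0}$ translates the symbols, and $|q(X_0)+z|+|\nabla q(X_0)|\le C(1+\Lambda)\lambda$.

If $N>\Lambda\lambda$, we average along the trajectory. Let $t=\varepsilon/\lambda$, fix a real function $\chi\in C_c^\infty(-1,1)$ with $\int\chi^2=1$, and set
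$$\psi_\tau=e^{-i\tau b_z^w}\mathcal T_{X_0}\varphi=\mathcal T_{X_\tau}e^{-i\tau b_z^w}\varphi,\qquad u=\int\chi(\tau/t)\psi_\tau\dd\tau.$$
For $|\tau|,|\tau'|\le t$, we have $|X_\tau-X_{\tau'}|\ge N|\tau-\tau'|/2$. So, if the functions $f_\tau$ stay in a bounded subset of $\Sch(\R^n)$, then
\begin{equation}\label{orth}
\big|\langle\mathcal T_{X_\tau}f_\tau,\mathcal T_{X_{\tau'}}f_{\tau'}\rangle\big|\le\frac C{1+N^2|\tau-\tau'|^2},\qquad\Big\|\int_{-t}^t\mathcal T_{X_\tau}f_\tau\dd\tau\Big\|^2\le\frac{Ct}N.
\end{equation}
The functions $e^{-i\tau b_z^w}\varphi$, $|\tau|\le1$, are bounded in $\Sch(\R^n)$, uniformly in $z$. We use \eqref{traj}, \eqref{orth} and the bound $|\nabla r|\le C\sqrt r$, and we integrate by parts with $b_z^w\psi_\tau=i\partial_\tau\psi_\tau$. This gives
\begin{equation}\label{up}
\|Pu\|\le\frac{C\lambda}\varepsilon\sqrt{t/N},\qquad\|(\ell^w-l)u\|\le C(\varepsilon|l|+1)\sqrt{t/N},
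\end{equation}
with $C$ independent of $\varepsilon$ and $\Lambda$. We fix $\varepsilon$ so that $C\varepsilon\le1/8$.

It remains to show that $\|u\|^2\ge t/N$. With $\tilde\chi(\sigma)=\int\chi(\sigma+\sigma')\chi(\sigma')\dd\sigma'$, we have
\begin{equation}\label{mass}
\|u\|^2=\frac tN\int\tilde\chi\Big(\frac y{Nt}\Big)\langle\psi_{y/N},\psi_0\rangle\dd y.
\end{equation}
By \eqref{orth}, the integrand is $O((1+y^2)^{-1})$. Moreover,
$$\mathcal T_{X_0}^*b_z^w\mathcal T_{X_0}=Ne^w+b_z(X_0)+b^w,$$
where $e$ is a linear form of Euclidean norm one. Duhamel's formula and \eqref{traj} give
$$\big|\langle\psi_{y/N},\psi_0\rangle-\langle e^{-iye^w}\varphi,\varphi\rangle\big|\le\frac{C|y|(\lambda+y^2)}N\le\frac{C|y|(1+y^2)}\Lambda,$$
and $\langle e^{-iye^w}\varphi,\varphi\rangle=e^{-y^2/4}$. Since $Nt\ge\varepsilon\Lambda$ and $\tilde\chi(0)=1$, the integral in \eqref{mass} tends to $2\sqrt\pi$ as $\Lambda\to+\infty$, uniformly in $X$ and $z$. We fix $\Lambda$ so that it exceeds $1$. Then \eqref{up} implies \eqref{quasi}.

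\smallskip\noindent\textbf{3.} \emph{Conclusion.} Normalize $\|u\|=1$. If $|l|\le8C_2$, then $p(X)\le64C_2^2$ and \eqref{goal} follows from $p^w\ge0$. Otherwise, let $\Pi$ be the spectral projector of $p^w$ on $[0,l^2/16]$. Since $\ell^2\le p$, we have $\|\ell^w\Pi u\|\le|l|/4$, and therefore
$$|l|\,\|\Pi u\|^2\le|\langle(\ell^w-l)u,\Pi u\rangle|+|\langle u,\ell^w\Pi u\rangle|\le|l|/2.$$
Thus $\|(1+p^w)^{s/2}u\|^2\ge\frac12(1+l^2/16)^s$. This proves \eqref{goal}, and Theorem \ref{T4}.

\subsection{Optimal exponents}
We prove Corollary \ref{C2}. By accretivity, $\|q^wu\|+\|u\|\asymp\|(q^w+1)u\|$. So (1) is Theorem \ref{T4} with $z=1$.

For (2), we take $z=1-i\nu$. The uniform estimate holds if and only if
$$p_k^{s/2}\le C\inf_{\nu\in\R}M_{1-i\nu}=C\Big(1+\sum_{j=0}^{k_0}\big(r\circ(\im F)^j\big)^{\frac1{2j+1}}\Big).$$
This is true for $s\le2/(2k+1)$. It is false for larger $s$, as one sees along a ray in $V_{k-1}\setminus V_k$.

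For (3), note that $M_1$ is constant along a ray of zeros of $q$ in $S$. If there is no such ray, then $|X|^2\le C(|q|+p_{k_*})$ by compactness and homogeneity. This gives $|X|^{2/(2k_*+1)}\le CM_1$. Conversely, if $k_*\ge1$, then $M_1=O(|X|^{2/(2k_*+1)})$ at infinity along a ray of zeros of $q$ in $V_{k_*-1}$. If $k_*=0$, the same bound holds along every ray.

\section{Appendix}

\subsection{About the Weyl calculus}\label{weyl}
The following facts can be found in \cite[Section 18.5 and Theorem 21.5.3]{Ho1} and \cite[Section 4]{Ho2}. The symbol $f\,\sharp\,g$ of $f^wg^w$ satisfies, for a linear form $\ell$,
\begin{equation}\label{left}
\ell\,\sharp\,f=\ell\big(X+\tfrac i2J\nabla\big)f,\qquad f\,\sharp\,\ell=\ell\big(X-\tfrac i2J\nabla\big)f.
\end{equation}
In particular $(\ell^2)^w=(\ell^w)^2$, so nonnegative quadratic forms have nonnegative quantizations. If $q$ is a quadratic form with matrix $Q$, then
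\begin{equation}\label{moyal}
\begin{aligned}
q\,\sharp\,f-f\,\sharp\,q&=-i\{q,f\}=-2i\langle JQX,\nabla f\rangle,\\
q\,\sharp\,f+f\,\sharp\,q&=2qf-\tfrac12\Tr(J^TQJ\nabla^2f).
\end{aligned}
\end{equation}
If $\re q\ge0$, the closure of $q^w$ from $\Sch(\R^n)$ is maximal accretive, and its semigroup acts continuously on $\Sch(\R^n)$.

In suitable linear symplectic coordinates, a nonnegative quadratic form is a sum of terms $\lambda_j(x_j^2+\xi_j^2)$ and $x_j^2$ in distinct variables. By Mehler's formula, the symbol of $e^{-\lambda(x^2+D_x^2)}$ on $\R$ is $(\cosh\lambda)^{-1}e^{-(\tanh\lambda)(x^2+\xi^2)}$.

For $Y=(y,\eta)$, let $\mathcal T_Y=e^{i(\langle\eta,x\rangle-\langle y,D_x\rangle)}$, so that $\mathcal T_Y^*f^w\mathcal T_Y=f(\cdot+Y)^w$. If $b$ is a real quadratic form with Hamilton flow $e^{\tau H}$, then $e^{-i\tau b^w}\mathcal T_Y=\mathcal T_{e^{\tau H}Y}e^{-i\tau b^w}$. The coherent states are $\varphi_Y=\mathcal T_Y\varphi$, with $\varphi=\pi^{-n/4}e^{-|x|^2/2}$. They satisfy
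\begin{equation}\label{husimi}
\langle f^w\varphi_Y,\varphi_Y\rangle=\tilde f(Y):=\pi^{-n}\int f(X)e^{-|X-Y|^2}\dd X.
\end{equation}

\begin{lem}\label{norm}
There are $C$ and $d$, depending only on $n$, such that for all $f\in C_b^\infty(\R^{2n})$,
$$\big|\,\|f^w\|-\sup|f|\,\big|\le C\max_{2\le|\beta|\le d}\sup|\partial^\beta f|.$$
\end{lem}

\begin{proof}
We have $\|f^w\|\ge\sup|\tilde f|$ by \eqref{husimi}. We have $\|\tilde f^w\|\le\sup|f|$, because $\tilde f^w$ is the anti-Wick quantization of $f$. By Taylor's formula, the derivatives of $f-\tilde f$ of order $j$ are controlled by those of $f$ of order $j+2$. We conclude with the Calder\'on--Vaillancourt theorem.
\end{proof}

\subsection{The Cauchy problem}
For continuous coefficients, the evolution operators are constructed in \cite{PS2}. Integrability is enough.

\begin{lem}\label{wp}
For $u_0\in\Sch(\R^n)$, the integral form of \eqref{pde} has a unique solution in $C([0,\infty);\Sch(\R^n))$, and $\|u(t)\|\le\|u_0\|$.
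\end{lem}

\begin{proof}
Let $\|u\|_k^2$ be the sum of the numbers $\|Wu\|^2$, where $W$ ranges over the words of length at most $k$ in $x_1,\dots,D_{x_n}$. The commutator $[q_t^w,W]$ is a combination of words of the same length, with coefficients $O(\|Q_t\|)$. By accretivity, every solution satisfies $\|u(t)\|\le\|u_0\|$, which gives uniqueness, and
$$\|u(t)\|_k\le\|u_0\|_k\exp\Big(C_k\int_0^t\|Q_s\|\dd s\Big).$$
Solutions exist when $q_t$ is a step function. The same energy estimate bounds the difference of the solutions for two symbols, in the norm $\|\cdot\|_k$, by $C\|Q-Q'\|_{L^1(0,t)}\|u_0\|_{k+2}$. It remains to approximate $q_t$ in $L^1$ by its averages over short intervals.
\end{proof}

\subsection{Two lemmas on quadratic forms}
The first one is a variant of Yuan's lemma \cite{Yu}.

\begin{lem}\label{yuan}
Let each of $f$ and $g$ be the sum of a real quadratic form on $\R^d$ and a real constant. If $f+|g|\ge0$ on $\R^d$, then $f+\theta g\ge0$ on $\R^d$ for some $\theta\in[-1,1]$.
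\end{lem}

\begin{proof}
Multiplying the constants by the square of a new variable, we reduce to quadratic forms. By Dines' theorem \cite{Di}, the joint range of two real quadratic forms is a convex cone. Here it does not meet the open convex cone $\{(a,a'):a+|a'|<0\}$. A separating functional is a positive multiple of $a+\theta a'$, with $|\theta|\le1$.
\end{proof}

\begin{lem}\label{growth}
Let $p,\kappa\ge0$ and $\beta$ be real quadratic forms, let $\nu\in\R$, and let $\Theta=1+\kappa+|\beta-\nu|$. If $\Theta(X_0)\le C_0$ for some $X_0$, then for all $X$,
$$p(X)\le4\,\Theta(X)\sup\{p(Y):\Theta(Y)\le4C_0\}.$$
\end{lem}

\begin{proof}
We may assume that $\nu\ge0$. The point $Y=X/\sqrt{\Theta(X)}$ satisfies $\kappa(Y)\le1$ and $-1\le\beta(Y)\le\nu+1$. Changing the sign of $X_0$ if necessary, we have $\beta(Y,X_0)\ge0$, and then $\beta(Y+X_0)\ge\nu-C_0$. By continuity, $|\beta(Y+\tau X_0)-\nu|\le C_0$ for some $\tau\in[0,1]$. Since $\kappa(Y+\tau X_0)\le2C_0$, we get $\Theta(Y+\tau X_0)\le4C_0$. The result follows from $p(Y)\le2p(Y+\tau X_0)+2p(X_0)$.
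\end{proof}

\end{document}
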